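\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\VV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title[Analytic regularizability: a short proof]
{On the analytic regularizability of definite structures of hypersurface type:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35F05, 32V05, 32V25}

\begin{abstract}
Kossovskiy and Novelli showed that a smooth locally integrable structure of
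hypersurface type with definite Levi form is equivalent to a real-analytic one
exactly when its central CR manifold satisfies Condition (E). Their argument is
a reduction to the CR case, a theorem of Kossovskiy and Zaitsev.

We give a short proof of the whole result, the CR case included, from classical
theorems only. The leaf space of Kossovskiy and Zaitsev is replaced by one
explicit coframe on $\C^{\nu+1}$, and the lifting of CR equivalences is replaced
by a change of first integrals. As an application, we recover the sufficient
condition in terms of Marson's external hypersurface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the class of \emph{locally integrable structures of
hypersurface type}, which contains both the CR structures of real hypersurfaces
and the locally integrable Mizohata structures. General references are Treves
\cite{T} and Berhanu--Cordaro--Hounie \cite{BCH}. Complexification and Segre
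varieties \cite{BER} require real-analytic data, and so one is led to ask:

\begin{question}\label{question}
When does a germ $(M,\VV,p)$ of a smooth structure of hypersurface type become
real-analytic in a suitable smooth chart?
\end{question}

Such a germ is called \emph{analytically regularizable}. Elliptic structures and
locally integrable Mizohata structures always have this property (see \cite{T}).
For strictly pseudoconvex hypersurfaces, Question \ref{question} is answered by
\emph{Condition} (E). This is a one-sided holomorphic extension property of the
$2$-jets of the formal Segre varieties, recalled in Section \ref{prelim}.

\begin{Thm}[Kossovskiy, Zaitsev \cite{KZ}]\label{CRthm}
A germ of a smooth strictly pseudoconvex hypersurface is CR equivalent to a germ
of a real-analytic hypersurface if and only if it satisfies Condition
\textup{(E)}.
\end{Thm}

For a general structure with definite Levi form, the non-elliptic points form a
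strictly pseudoconvex CR manifold $\Sigma$, the \emph{central manifold}. Our
purpose is to give a simple proof of the main theorem of \cite{KN}.

\begin{Thm}[Kossovskiy, Novelli \cite{KN}]\label{main}
A germ $(M,\VV,p)$ of a smooth locally integrable structure of hypersurface type,
with definite Levi form at $p$, is analytically regularizable if and only if its
central manifold satisfies Condition \textup{(E)} at $p$.
\end{Thm}

The existing proof has two parts. In \cite{KN}, two structures are put in normal
form, a CR equivalence of their central manifolds is lifted to an equivalence of
the structures, and Theorem \ref{CRthm} is quoted. Most of the difficulty lies in
that theorem. In \cite{KZ}, Condition (E) gives a holomorphic foliation on one
side of a hypersurface in the space of $1$-jets. The foliation is extended across
the hypersurface, by an induction on the rank combined with a convexity argument.
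The space of leaves is shown to be a manifold with boundary, and it is attached
to the pseudoconvex side in place of the pseudoconcave one. The
Newlander--Nirenberg theorem then gives new coordinates, and the
edge-of-the-wedge theorem gives an antiholomorphic involution with the required
fixed point set. The version for finite smoothness in \cite{KZ2} follows the same
route.

We do not assume Theorem \ref{CRthm}, and we shorten both parts.
\begin{itemize}
\item No foliation is extended and no leaf space is formed. The new complex
structure is given on a full neighborhood of $0\in\C^{\nu+1}$ by the coframe
\eqref{coframe}, whose smoothness can be read off from the formula.
\item No involution is constructed. Schwarz reflection in the flat edge
$\R^{2\nu+1}$ is applied to a single scalar function, the graphing function of
the new hypersurface.
\item No equivalence is lifted. A system of first integrals $Z$ is analytic in
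some chart exactly when $Z(\Sigma)$ is analytic. The passage from the CR case to
Theorem \ref{main} then takes a few lines (Section \ref{proofmain}).
\end{itemize}

The second regularizability criterion of \cite{KN} follows from the first by a
direct computation. We give it in Section \ref{external}, which is not needed for
Theorem \ref{main}.

\begin{Thm}[Kossovskiy, Novelli \cite{KN}]\label{second}
Let $(M,\VV,p)$ be as in Theorem \ref{main}. If an external hypersurface
$M^\bullet$ of $\VV$ at $p$ satisfies Condition \textup{(E)}, then $\VV$ is
analytically regularizable at $p$.
\end{Thm}

\begin{Rem}
Several ideas below are borrowed. The central manifold, its Morse normal form and
the composition of first integrals with one-sided holomorphic maps come from
\cite{KN}. For Mizohata structures the Morse argument is in
\cite[Chapter VII]{T}. The plan of changing the complex structure on one side by
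means of the Segre foliation, and then applying the Newlander--Nirenberg and
edge-of-the-wedge theorems, is that of \cite{KZ}. So are the proof of
integrability by boundary uniqueness and the use of the prolonged Lewy extension
for the necessity of (E). The totally real lift of a hypersurface is due to
Webster \cite{W}, and almost holomorphic reflection in it goes back to
Nirenberg--Webster--Yang \cite{NWY}. Our contribution is the three shortcuts
listed above and the computation in Section \ref{external}. No result of
\cite{KN,KZ,KZ2} is used.
\end{Rem}

\section{Preliminaries}\label{prelim}

All objects are $C^\infty$ germs, and neighborhoods are shrunk without mention.
A function or form is \emph{flat} on a set if its coefficients vanish to infinite
order at every point of that set.

\subsection{Structures of hypersurface type}

A locally integrable structure is a subbundle $\VV\subset\C TM$ whose annihilator
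$T'$ has, locally, a basis $dZ_1,\dots,dZ_{\nu+1}$. The map
$Z\colon M\to\C^{\nu+1}$ is a \emph{system of first integrals}. An analytic
structure has analytic first integrals, by the holomorphic Frobenius theorem.
Hence $\VV$ is analytically regularizable if and only if some system of first
integrals is real-analytic in some smooth chart.

The structure is of \emph{hypersurface type} if the spaces
$T^\circ_q=T'_q\cap T^*_qM$ have dimension at most one. The \emph{Levi form} at a
nonzero $\eta\in T_p^\circ$ is $L_p\mapsto\frac1{2i}\eta([L,\bar L]_p)$, where
$L$ is a section of $\VV$. Throughout, $T_p^\circ\ne0$ and the Levi form is
definite. The \emph{central manifold} is $\Sigma=\{q:T_q^\circ\neq0\}$.

Call a system $Z=(z,w)\colon M\to\C^\nu\times\C$ \emph{adapted} if $Z(p)=0$, the
covector $dw(p)$ is real, and the Levi form at $dw(p)$ is positive. This is a
condition on the $1$-jet of $Z$ at $p$, and every system becomes adapted after a
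complex affine change. For an adapted system, $\RE z$, $\IM z$ and $s=\RE w$ have
independent differentials at $p$, since $\dim T_p^\circ=1$. Completing them by
$t\in\R^{n'}$ to a chart centered at $p$, we get
\begin{equation}\label{chart}
Z=\bigl(z,\;s+i\phi(z,s,t)\bigr),\qquad \phi(0)=0,\quad d\phi(0)=0,
\end{equation}
with $\phi$ real. The space $\VV_p$ is spanned by the $\partial_{\bar z_j}$ and
the $\partial_{t_l}$. As $Ls=-iL\phi$ for sections $L$ of $\VV$, the Levi form is
$v\mapsto \operatorname{Hess}_0\phi\,(v,\bar v)$. Thus in every such chart
\begin{equation}\label{positive}
\phi_{z\bar z}(0)>0,\qquad \phi_{tt}(0)>0 .
\end{equation}
We allow $n'=0$, which is the CR case. We also allow $\nu=0$, in which case
Condition (E) is void.

\subsection{The associated differential equations and Condition (E)}

In suitable affine coordinates $Z=(z,w)$, a germ of a strictly pseudoconvex
hypersurface in $\C^{\nu+1}$ is
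\begin{equation}\label{S}
S=\{r=0\},\quad r=\IM w-h(z,\RE w),\qquad
h(0)=0,\quad dh(0)=0,\quad h_{z\bar z}(0)>0 .
\end{equation}
Its pseudoconvex side is $\{r>0\}$. We use coordinates $(Z,\xi)\in\C^{2\nu+1}$ on
the space of $1$-jets of complex hypersurfaces, where $\xi$ stands for the
hyperplane spanned by the vectors $\partial_{z_j}+\xi_j\partial_w$. Functions of
$Z$, such as $r$, are also regarded as functions of $(Z,\xi)$. On a \emph{full}
neighborhood of $0\in\C^{\nu+1}$ put
\[
\theta_j=-\frac{r_{z_j}}{r_w},\qquad
X_j=\partial_{z_j}+\theta_j\partial_w,\qquad
\iota(Z)=(Z,\theta(Z)).
\]
The $X_j$ span $T^{1,0}S$. They commute, because $[X_j,X_k]$ is a multiple of
$\partial_w$ which annihilates $r$. Let $S_J=\iota(S)$. On $T_0S$ we have
$dw=ds$, and $d\theta\equiv2i\,h_{z\bar z}(0)\,d\bar z$ modulo $dz$ and $ds$. So
$dz,dw,d\theta$ form a basis of $\C T_0^*S$, which means that $S_J$ is maximally
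totally real in $\C^{2\nu+1}$.

Define functions $\Phi_{jk}$ on $S_J$, and vector fields $D_j$ along $S_J$, by
\begin{equation}\label{D}
\Phi_{jk}\circ\iota=X_j\theta_k\ \text{ on }S,\qquad
D_j=\partial_{z_j}+\xi_j\partial_w+\sum_k\Phi_{jk}\partial_{\xi_k}.
\end{equation}
The equations $w_{z_jz_k}=\Phi_{jk}(z,w,w_z)$ express the $2$-jets of the formal
Segre varieties through their $1$-jets. Expanding $X_j\theta_k$ gives the
bordered determinant by which $\Phi$ is written in \cite{KN,KZ}. If $f$ is smooth
and $\bar\partial f=0$ at the points of $S_J$, the chain rule gives
\begin{equation}\label{chain}
(D_jf)\circ\iota=X_j(f\circ\iota)\quad\text{on }S.
\end{equation}

Let $\cA$ be the ring of smooth germs at $0\in\C^{2\nu+1}$ which are holomorphic
on $\{r>0\}$. It is stable under $\partial_{z_j},\partial_w,\partial_{\xi_k}$ and
under division by its elements not vanishing at $0$. A function smooth up to the
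boundary extends smoothly across it, so the condition of \cite{KN,KZ} reads as
follows.

\begin{Def}
The hypersurface $S$ satisfies \emph{Condition} (E) at $0$ if every $\Phi_{jk}$
is the restriction to $S_J$ of an element of $\cA$.
\end{Def}

Call a smooth function $f$ \emph{almost holomorphic} if $\bar\partial f$ is flat
on $S_J$. Elements of $\cA$ are almost holomorphic. We record a standard
uniqueness property.

\begin{Lem}\label{unique}
An almost holomorphic function $f$ which vanishes on $S_J$ is flat on $S_J$. If
moreover $f\in\cA$, then $f=0$ on $\{r\ge0\}$.
\end{Lem}

\begin{proof}
The Taylor series of $f$ at $q\in S_J$ contains only holomorphic terms. Its
lowest nonzero homogeneous part would vanish on the maximally totally real space
$T_qS_J$, which is impossible. Now let $f\in\cA$. For $Z\in S$, the function
$f(Z,\cdot)$ is holomorphic in a ball and flat at the point $\theta(Z)$ of that
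ball, hence zero. So $f=0$ on $\{r=0\}$. Boundary uniqueness in the single
variable $w$ gives $f=0$ on $\{r\geq0\}$.
\end{proof}

\subsection{Classical tools}

Apart from the holomorphic Frobenius theorem and basic facts on flows, we use
the following results.

\smallskip
\noindent\emph{Morse lemma with parameters} \cite[Lemma C.6.1]{H}. If $\phi(y,t)$
is real, $\phi_t(0)=0$ and $\phi_{tt}(0)>0$, then a smooth change of variables
$(y,t)\mapsto(y,\tilde t\,)$ fixing $0$ gives $\phi=h(y)+|\tilde t\,|^2$.

\smallskip
\noindent\emph{Lewy extension} (\cite{L}, \cite[Chapter VII]{BER}). If $\nu\ge1$,
every smooth CR function on the hypersurface \eqref{S} has, near $0$, a smooth
extension which is holomorphic on $\{r>0\}$.

\smallskip
\noindent\emph{Almost holomorphic extension} (see \cite{NWY}). Every smooth
function on $S_J$ has an almost holomorphic extension. If $S_J$ and the function
are real-analytic, the extension can be taken holomorphic. (For $\R^m\subset\C^m$
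the first statement is Borel's lemma. Extending a parametrization reduces any
maximally totally real submanifold to this case.)

\smallskip
\noindent\emph{Newlander--Nirenberg theorem} \cite{NN}. Let
$\omega=(\omega_1,\dots,\omega_m)$ be smooth complex $1$-forms near
$0\in\R^{2m}$. Suppose that $(\omega,\bar\omega)$ is a coframe and that
$d\omega_k\wedge\omega_1\wedge\dots\wedge\omega_m=0$ for all $k$. Then there is a
smooth chart $g\colon(\R^{2m},0)\to(\C^m,0)$ such that $dg$ and $\omega$ span the
same bundle.

\smallskip
\noindent\emph{Schwarz reflection.} Let $\Gamma\subset\R^m$ be a nonempty open
cone. If a continuous germ $\psi$ at $0\in\C^m$ is real on $\R^m$ and holomorphic
on $\R^m+i\Gamma$, then $\psi|_{\R^m}$ is real-analytic. This is the
edge-of-the-wedge theorem \cite{R}, applied to $\psi(u)$ and
$\overline{\psi(\bar u)}$.

\section{Special coordinates for definite structures}

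The Morse lemma changes the chart but not the first integrals. It can therefore
be applied to whichever adapted system we like.

\begin{Prop}\label{morse}
Let $Z$ be any adapted system of first integrals. Then $\Sigma$ is a submanifold,
and $Z$ is a CR diffeomorphism of $(\Sigma,\VV\cap\C T\Sigma)$ onto a
hypersurface $S$ of the form \eqref{S}, with $r\circ Z\ge0$ on $M$. Moreover, $Z$
is real-analytic in some chart if and only if $S$ is real-analytic.
\end{Prop}

\begin{proof}
By \eqref{positive} and the Morse lemma, we can choose $t$ in \eqref{chart} so
that
\begin{equation}\label{normal}
Z=\bigl(z,\;s+i(h(z,s)+|t|^2)\bigr).
\end{equation}
Then $h_{z\bar z}(0)>0$ by \eqref{positive}, and $r\circ Z=|t|^2$. A covector
$\sum a_jdZ_j$ is real exactly when $d(\IM\sum a_jZ_j)=0$. Hence $\Sigma$ is the
set where the real differential of $Z$ is not onto, that is, $\Sigma=\{t=0\}$. So
$Z$ maps $\Sigma$ diffeomorphically onto $S$. This is a CR diffeomorphism, since
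a vector lies in $\VV$ if and only if its image under $Z$ has type $(0,1)$.

If $S$ is analytic, then so are $h$ and \eqref{normal}. Conversely, if $Z$ is
analytic in some chart, we can take $\phi$ analytic in \eqref{chart}. There
$\Sigma=\{\phi_t=0\}$, and this is an analytic graph $t=T(z,s)$ by
\eqref{positive}. Hence $h=\phi(z,s,T(z,s))$ is analytic.
\end{proof}

Condition (E) for $\Sigma$ at $p$ means Condition (E) for $S=Z(\Sigma)$ at $0$.
The next section shows in particular that the choice of embedding does not
matter.

\section{Condition (E) and real-analytic coordinates}

Let $S$ be as in \eqref{S}. The two propositions of this section together prove
Theorem \ref{CRthm}.

\begin{Prop}\label{necessity}
If there is a CR diffeomorphism $F\colon(S,0)\to(S',0)$ onto a real-analytic
hypersurface of the form \eqref{S}, then $S$ satisfies Condition \textup{(E)}.
\end{Prop}

\begin{proof}
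We may assume $\nu\ge1$. By Lewy extension, $F=(f,f_0)\in\C^\nu\times\C$ has
components in $\cA$. As $F$ preserves complex tangent hyperplanes, $f_z(0)$ is
invertible, and the prolongation
\[
\widehat F(Z,\xi)=
\bigl(F(Z),\,(f_{0,z}+f_{0,w}\,\xi)(f_z+f_w\,\xi)^{-1}\bigr)
\qquad(\xi\text{ a row vector})
\]
maps $S_J$ to $S'_J$. Let $B$ be the holomorphic extension of $\bar z$ from the
analytic manifold $S'_J$. Then $A=B\circ\widehat F$ has components in $\cA$, and
$A\circ\iota=\bar f$ on $S$. Apply $\bar X_j$ and $X_j$ to this identity. Since
$X_j\bar f=0$, we get, along $S_J$,
\[
\sum_k(\bar X_j\theta_k)A_{\xi_k}=\overline{X_jf},\qquad
A_{z_j}+\xi_jA_w+\sum_k\Phi_{jk}A_{\xi_k}=0 .
\]
The first equation shows that the matrix $A_\xi(0)$ is invertible. By the second,
$-A_\xi^{-1}(A_{z_j}+\xi_jA_w)$ is an extension of $(\Phi_{jk})_k$ with
components in $\cA$.
\end{proof}

For the converse it helps to keep the analytic case in mind. There $\bar Z$
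extends from $S_J$ to a holomorphic map $\zeta$ with $D_j\zeta=0$, which labels
the Segre varieties. In the smooth case these properties hold up to flat errors.
We remove the errors on one side.

\begin{Prop}\label{sufficiency}
If $S$ satisfies Condition \textup{(E)}, then there is a diffeomorphism $F$ of
$(\C^{\nu+1},0)$, holomorphic on $\{r>0\}$, such that $dF(0)=\mathrm{id}$ and
$F(S)$ is real-analytic.
\end{Prop}

\begin{proof}
Fix extensions $\Phi_{jk}\in\cA$. Then \eqref{D} defines smooth vector fields
$D_j$ near $0\in\C^{2\nu+1}$. They preserve $\cA$ and the class of almost
holomorphic functions. If $f$ is one of the coordinates $z_l,w,\xi_l$, then
$[D_j,D_k]f\in\cA$ vanishes on $S_J$, by \eqref{chain} and $[X_j,X_k]=0$. By
Lemma \ref{unique}, \emph{the $D_j$ are commuting holomorphic vector fields on
$\{r>0\}$}. We need no such property on $\{r<0\}$.

\smallskip
\noindent\textbf{Step 1: a reflection.}
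Let $\zeta$ be an almost holomorphic extension of the $\C^{\nu+1}$-valued
function $\bar Z|_{S_J}$. Since $X_j\bar Z=0$, formula \eqref{chain} and Lemma
\ref{unique} show that $D_j\zeta$ is flat on $S_J$. Put
\[
\sigma=\overline{\zeta\circ\iota}\colon(\C^{\nu+1},0)\to(\C^{\nu+1},0).
\]
This map fixes $S$ pointwise. The complex linear forms $d\zeta_{\nu+1}(0)$ and
$dw$ agree on $T_0S_J$, where $d\bar w=dw$, so they are equal. As
$dr(0)=\IM dw$, it follows that $d(r\circ\sigma)(0)=-dr(0)$. Thus $\sigma$ is a
diffeomorphism which exchanges the two sides of $S$.

\smallskip
\noindent\textbf{Step 2: the map $F$.}
The components of
\[
\alpha=\partial\zeta-\sum_j(D_j\zeta)\,dz_j
\]
are $\nu+1$ forms of type $(1,0)$ which annihilate every $D_j$. The difference
$\alpha-d\zeta$ is flat on $S_J$. Therefore
\begin{equation}\label{coframe}
\omega=
\begin{cases}
\iota^*\alpha&\text{on }\{r\ge0\},\\
\iota^*d\zeta=d\bar\sigma&\text{on }\{r\le0\}
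\end{cases}
\end{equation}
is smooth near $0\in\C^{\nu+1}$. By Step 1, $(\omega,\bar\omega)$ is a coframe.

Suppose $r(Z_0)>0$. The Frobenius theorem gives, near $\iota(Z_0)$, a holomorphic
submersion $u$ to $\C^{\nu+1}$ with $D_ju=0$ for all $j$. Both $\alpha$ and $du$
are bases of the $(1,0)$-forms annihilating the $D_j$. So near $Z_0$ the forms
$\omega$ and $d(u\circ\iota)$ span the same bundle, and $u\circ\iota$ is a chart.
On $\{r<0\}$ the form $\omega$ is exact. Hence the integrability condition holds
off $S$, and by continuity it holds everywhere.

Let $g$ be the chart given by the Newlander--Nirenberg theorem. After a complex
linear change, $dg(0)=\omega(0)=d\bar\sigma(0)$. Define
\[
F=\bar g\circ\sigma^{-1}.
\]
Then $dF(0)=\mathrm{id}$, and $g=\bar F$ on $S$. On $\{r<0\}$ the components of
$d\bar g$ lie in the span of those of $d\sigma$. So $F$ is holomorphic on
$\sigma(\{r<0\})=\{r>0\}$.

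\smallskip
\noindent\textbf{Step 3: $\bar F$ extends from $S_J$ to a wedge.}
For $c\in\C^\nu$, let $e_c$ be the time-one flow of the real vector field
$V_c=\sum_j(c_jD_j+\bar c_j\bar D_j)$. Put
\[
\Psi(Z,c)=e_c(\iota(Z)).
\]
The differential $d\zeta(0)$ annihilates every $V_c(0)$, while
$d(\zeta\circ\iota)(0)$ is invertible. Also $V_cz=c$. Hence $d\Psi(0)$ is
injective, and $\Psi$ is a diffeomorphism of $(\C^{2\nu+1},0)$. Define a smooth
map $G$ by
\[
G(\Psi(Z,c))=g(Z).
\]
Then $G=\bar F$ on $S_J$. Choose $C>0$ with $|V_cr|\le C|c|$ near $0$, and let
\[
W=\Psi\bigl(\{(Z,c):C|c|<r(Z)\}\bigr).
\]
If $C|c|<r(Z)$, the trajectory from $\iota(Z)$ to $\Psi(Z,c)$ stays in $\{r>0\}$.
In particular $W\subset\{r>0\}$.

We claim that $G$ is holomorphic on $W$. Let $\Psi(Z_0,c_0)\in W$. By Step 2, $g$
is a holomorphic function of the chart $u\circ\iota$ near $Z_0$. That is,
$g=v\circ\iota$, where $v$ is holomorphic near $\iota(Z_0)$ and $D_jv=0$. Near
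the trajectory from $\iota(Z_0)$ to $\Psi(Z_0,c_0)$, the $D_j$ are holomorphic
and commute. So $e_{-c_0}$ is holomorphic near $\Psi(Z_0,c_0)$, and for $(Z,c)$
near $(Z_0,c_0)$,
\[
v\bigl(e_{-c_0}(\Psi(Z,c))\bigr)=v\bigl(e_{c-c_0}(\iota(Z))\bigr)
=v(\iota(Z))=g(Z).
\]
Thus $G=v\circ e_{-c_0}$ near $\Psi(Z_0,c_0)$, which proves the claim.

\smallskip
\noindent\textbf{Step 4: analyticity.}
Split off the last component of the following map:
\[
\Bigl(\frac{F+G}2,\ \frac{F-G}{2i}\Bigr)=(H,\chi)\colon
(\C^{2\nu+1},0)\to\C^{2\nu+1}\times\C .
\]
The map is smooth, holomorphic on $W$, and equal to $(\RE F,\IM F)$ on $S_J$.
Since $dF(0)=\mathrm{id}$, the restriction $H|_{S_J}$ is a diffeomorphism onto
$(\R^{2\nu+1},0)$. Since $0\in\overline W$, the differential $dH(0)$ is complex
linear. Its image contains $\R^{2\nu+1}$, so it is invertible. Therefore
$\psi=\chi\circ H^{-1}$ is smooth near $0$, real on $\R^{2\nu+1}$ and holomorphic
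on $H(W)$, and
\[
F(S)=\{\IM w=\psi(\RE z,\RE w,\IM z)\}.
\]

It remains to see that $H(W)$ contains a straight wedge. The formula
$\beta(H(\Psi(Z,c)))=(c,r(Z))$ defines a submersion $\beta$ to $\C^\nu\times\R$
with zero set $\R^{2\nu+1}$. Hence $\beta(a+ib)=\Lambda(a,b)\,b$, where $\Lambda$
is a smooth real matrix and $\Lambda(0)$ is invertible. We have
$H(W)=\beta^{-1}(K)$ for the open cone $K=\{(c,\rho):C|c|<\rho\}$. By continuity
of $\Lambda$, this set contains $\R^{2\nu+1}+i\Gamma$ near $0$, where $\Gamma$ is
a narrow open cone around $\Lambda(0)^{-1}(0,1)$. By Schwarz reflection,
$\psi|_{\R^{2\nu+1}}$ is real-analytic, and so is $F(S)$.
\end{proof}

\section{The central manifold and the proof of the main theorem}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an adapted system $Z$ and let $S=Z(\Sigma)$.

Suppose that $\VV$ is analytically regularizable. Then some adapted system $Z'$
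is analytic in some chart. By Proposition \ref{morse}, the map
$Z'\circ(Z|_\Sigma)^{-1}$ is a CR diffeomorphism of $S$ onto the analytic
hypersurface $Z'(\Sigma)$. Proposition \ref{necessity} gives Condition (E).

Suppose that $S$ satisfies Condition (E), and take $F$ from Proposition
\ref{sufficiency}. The map $Z$ has values in $\{r\ge0\}$, where $dF$ is complex
linear and invertible. So $F\circ Z$ is a system of first integrals. It is
adapted, because it has the same $1$-jet at $p$ as $Z$. It maps $\Sigma$ onto the
analytic hypersurface $F(S)$. By Proposition \ref{morse}, it is analytic in some
chart.
\end{proof}

\section{An application to the external CR structure}\label{external}

Fix any chart \eqref{chart}. The \emph{external hypersurface} of Marson \cite{M}
is
\[
M^\bullet=\{r^\bullet=0\}\subset\C^\nu_z\times\C^{n'}_u\times\C_w,\qquad
r^\bullet=\IM w-\phi(z,\RE w,\IM u).
\]
Its Levi form at $0$ is that of $\VV$ with the $t$-directions rescaled, so
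$M^\bullet$ is of the form \eqref{S}. We mark the objects attached to it with a
bullet.

\begin{proof}[Proof of Theorem \ref{second}]
By Theorem \ref{main}, it is enough to verify Condition (E) for $S=Z(\Sigma)$.
Write $\Sigma=\{\phi_t=0\}$ as $t=T(z,s)$, and put
\[
\kappa(z,w)=\bigl(z,\,iT(z,\RE w),\,w\bigr),\qquad
\hat\kappa(Z,\xi)=(\kappa(Z),\xi,0).
\]
Then $r^\bullet\circ\kappa=r$. Since $\phi_t=0$ at $t=T$, we also have
$\theta^\bullet\circ\kappa=(\theta,0)$. In particular
$\hat\kappa(S_J)\subset M_J^\bullet$.

Let $\Phi^\bullet$ be extended as in Condition (E). Real translations in $u$
preserve $M^\bullet_J$ and the restriction of $\Phi^\bullet$ to it. So
$\partial_u\Phi^\bullet=0$ on $M_J^\bullet$, and hence on $\{r^\bullet\ge0\}$ by
Lemma \ref{unique}. All components of $\hat\kappa$ other than $u$ are
holomorphic. Therefore the matrix
\[
\Phi^\bullet\circ\hat\kappa=\begin{pmatrix}P&Q\\ Q'&R\end{pmatrix},
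\]
divided into blocks according to $(z,u)$, has entries in $\cA$. The block
$R(0)=\frac1{2i}\phi_{tt}(0)$ is invertible.

If $f$ does not depend on $\RE u$, the chain rule gives
\[
X_j(f\circ\kappa)=(X_j^\bullet f)\circ\kappa
+\sum_l b_{jl}\,(X^\bullet_{\nu+l}f)\circ\kappa,\qquad b_{jl}=2i\,X_jT_l .
\]
Taking $f=\theta^\bullet$, we find $\Phi=P+bQ'$ and $0=Q+bR$ on $S_J$. Thus
$P-QR^{-1}Q'$ is an extension of $\Phi$ with entries in $\cA$.
\end{proof}

\end{document}
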